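\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,times}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{pf}{\par\noindent{\bf Proof.} }{\hfill$\Box$\par\medskip}
\renewcommand{\phi}{\varphi}
\newcommand{\Ag}{{\cal A}}
\newcommand{\pre}{\mathrm{pre}}
\newcommand{\post}{\mathrm{post}}
\newcommand{\fw}{\mathrm{fw}}

\title{\bf Definable epistemic actions as product updates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\vspace{-1.2cm}
\begin{abstract}
\noindent
We prove that \emph{product update} is \emph{expressively complete}. Consider any transformation of Kripke models which is definable in monadic second-order logic, on finitely many copies of its input. If it preserves bisimulation, then it is equivalent to the product with a single finite action model, whose pre- and postconditions are $\mu$-calculus formulas and whose arrows carry regular programs. This action model can be computed from the definition. For first-order transformations, modal formulas and iteration-free programs suffice, and this case also holds over finite models. The theorems of van Benthem and of Janin and Walukiewicz thus extend from propositions to actions. We then characterize the original action models of Baltag, Moss and Solecki by the axioms of Baltag, Coecke and Sadrzadeh's \emph{epistemic systems}. A definable action comes from a finite action model of that kind exactly when it lies below an image-finite action which keeps \emph{facts stable} and satisfies the \emph{update inequality}.
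\end{abstract}

\section{Introduction}

Some children with mud on their foreheads stand in a circle, and a Kripke model records what they believe. When their father makes an announcement, some states of the model are deleted. When one child whispers to another, the model is copied, since the others must go on believing that nothing happened. A child may also wash her face, which changes the facts, or adopt the beliefs of her older brother, which redirects her arrows. Each of these events is described by a finite list of cases, and is executed by forming a product of that list with the model. But we could also describe an event by writing down arbitrary logical formulas for the new states, facts and arrows. Such formulas may count states, follow arrows backwards, or inspect distant parts of the model. The least we should ask is that bisimilar situations have bisimilar outcomes. Can anything other than a product be obtained in this way?

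The question concerns the foundations of dynamic epistemic logic. Baltag and Moss \cite{BM} put forward as a \emph{thesis} that social actions affecting knowledge are represented by the action models and the update product of Baltag, Moss and Solecki \cite{BMS} ({\bf BMS}). Baltag, Coecke and Sadrzadeh \cite{BCS} replaced this concrete construction by axioms. In their \emph{epistemic systems} a quantale of actions acts on a module of propositions, facts are stable, and the appearance maps $f_A$ of the agents satisfy the \emph{update inequality}
\[
f_A(m\cdot q)\leq f_A(m)\cdot f_A(q)\,.
\]
They showed that {\bf BMS} models satisfy these axioms. One would like to know the converse: when do the axioms force an action to be a product update?

We answer both questions. Theorem~\ref{thm:complete} says that every definable update which preserves bisimulation is a product update, once the arrows of action models are allowed to carry programs. Here `definable' means given by a first-order (FO) or monadic second-order (MSO) transduction without parameters \cite{CE}. Theorem~\ref{thm:repr} says that stability of facts, the update inequality and a finiteness condition single out the {\bf BMS} action models among these updates. In particular, every definable update which preserves bisimulation has a finite list of reduction axioms.

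Action models have been extended with factual change \cite{BEK}, with relations redefined by programs \cite{BL}, and with conditions on arrows \cite{KR}. Girard, Seligman and Liu \cite{GSL} combined copying with redefinition by programs, and our normal form is essentially theirs, with $\mu$-calculus tests. Such formats have been compared with one another, e.g.~in \cite{DHKK}. There are also representation results for one model at a time: each refinement of a finite model results from some action model \cite{RML}, and the temporal models generated by product update are characterized in \cite{BGHP}. Our theorems instead produce one finite action model that works on all inputs.

For propositions, the bisimulation-invariant fragments of FO and MSO are modal logic \cite{vB,Rosen} and the $\mu$-calculus \cite{JW}. Van Benthem \cite{vBsafe} and Hollenberg \cite{Hol} characterized the definable relations which are \emph{safe} for bisimulation; see also \cite{FV}. Safety requires each old bisimulation to remain one, whereas we know only that the outcomes are related by some bisimulation. The closest earlier result is due to Colcombet and L\"oding \cite{CL}. For \emph{deterministic} graphs representing terms, they show that the MSO transductions which preserve bisimilarity are top-down transducers with lookahead. We borrow from them the idea of giving a node additional predecessors. In a Kripke model a state has an arbitrary set of successors, and backward steps can contribute to the outcome. Our main step is to show that all these contributions, over all inputs, fit into one finite model.

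Section~2 sets up the definitions and tools, and Section~3 gives examples, including some which delimit the theorems. Section~4 proves completeness, with variants for finite models and for {\bf S5}. Section~5 characterizes the {\bf BMS} actions. We end with some open questions.

\section{The algebra of behaviours and definable actions}

Fix a finite non-empty set $\Ag$ of agents and a finite set $\Phi$ of facts. A \emph{model} $S$ has a set of states, a relation $\to_A$ for each $A\in\Ag$, and a set of facts at each state. The \emph{behaviour} $[S,s]$ is the bisimilarity class of $(S,s)$. A behaviour is determined by its facts and its sets of $A$-successors, and these can be prescribed freely. So the behaviours form a class-sized model in which each point is its own behaviour. A behaviour is \emph{finite} if only finitely many behaviours are reachable from it. For a set $X$ of behaviours,
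\[
w+A.X
\]
denotes $w$ with the members of $X$ added as $A$-successors, and we omit the braces of singletons. We write $\sim_n$ for $n$-bisimilarity. We write $k\preceq w$ if $w$ \emph{simulates} $k$, that is, if $(k,w)$ lies in a relation which satisfies the forth clause of bisimulation and relates only points with the same facts.

\paragraph{Propositions and actions.}
For a set $m$ of behaviours let $f_A(m)$ be the set of $A$-successors of its members. An \emph{action} $q$ assigns to each behaviour $w$ a set $w\cdot q$ of behaviours, its \emph{outcomes}. Put $m\cdot q=\bigcup_{w\in m}w\cdot q$, and $q\leq r$ if $w\cdot q\subseteq w\cdot r$ for all $w$. Apart from size, this is a module over a quantale as in \cite{BCS}. We call $q$ \emph{image-finite} if every $w\cdot q$ is a finite set.

\begin{definition}\em
An \emph{MSO update} $\tau$ consists of a finite set $E$ of \emph{events}, a set $E_0\subseteq E$ of \emph{designated} events, and MSO formulas
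\[
\delta_e(x)\,,\qquad \nu_{e,p}(x)\,,\qquad \theta_{A,e,f}(x,y)\qquad\quad(e,f\in E,\ p\in\Phi,\ A\in\Ag)
\]
with no other free variables. The model $\tau(S)$ has the states $(s,e)$ with $S\models\delta_e(s)$. The fact $p$ holds at $(s,e)$ iff $S\models\nu_{e,p}(s)$, and $(s,e)\to_A(t,f)$ iff $S\models\theta_{A,e,f}(s,t)$. Put
\[
\tau[S,s]:=\{[\tau(S),(s,e)]\mid e\in E_0,\ S\models\delta_e(s)\}\,.
\]
The update \emph{preserves bisimulation} if $\tau[S,s]$ depends only on $[S,s]$. It then \emph{induces} an action. It is an \emph{FO update} if all its formulas are first-order.
\end{definition}

\begin{definition}\em
A \emph{regular action model} $P$ consists of finite sets $E_0\subseteq E$, of $\mu$-formulas $\pre(e)$ and $\post(e,p)$, and of programs $\pi_{A,e,f}$ generated by
\[
\pi::= B\mid\ ?\phi\mid\pi;\pi\mid\pi\cup\pi\mid\pi^*\qquad\quad(B\in\Ag,\ \phi\mbox{ a $\mu$-formula}).
\]
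Reading these as $\delta_e$, $\nu_{e,p}$ and $\theta_{A,e,f}$ defines the \emph{product update} $S\otimes P$ and the outcomes $P[S,s]$. We call $P$ \emph{basic} if all its formulas are modal and ${}^*$ does not occur. It is a {\bf BMS} \emph{action model} if always $\post(e,p)=p$ and $\pi_{A,e,f}$ is either $A$ or $?\bot$. In the former case we write $e\to_A f$.
\end{definition}

\paragraph{Tools.} We use the following known results.
\begin{itemize}
\item[(T1)] The \emph{$\omega$-expansion} of $(S,s)$ is the tree of all sequences $s_0(A_1,n_1,s_1)\cdots(A_l,n_l,s_l)$ with $s_0=s$, $s_{i-1}\to_{A_i}s_i$ and $n_i\in\mathbb N$. From an MSO formula $\phi(x)$ one can compute a $\mu$-formula $\phi^\vee$ which holds at $(S,s)$ iff $\phi$ holds at the root of the $\omega$-expansion \cite{JW}. So bisimulation-invariant MSO formulas are equivalent to $\mu$-formulas. Bisimulation-invariant FO formulas are equivalent to modal ones \cite{vB}.
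\item[(T2)] The $\mu$-calculus is decidable, has the finite model property, and admits guarded normal forms \cite{BS}. A satisfiable modal formula holds in a finite tree. For finite $k$, the properties $k\preceq w$ and $k=w$ of $w$ are $\mu$-definable, being greatest solutions of finite systems of modal equations. They are modally definable if $k$ is also well-founded.
\item[(T3)] The \emph{$h$-theory} of a structure with distinguished points is its FO or MSO theory up to quantifier rank $h$. There are finitely many $h$-theories, each expressed by one formula. They compose effectively under disjoint union, adding an arrow between distinguished points, and forgetting such points. More generally, suppose that a pointed summand is attached to each point of an index structure. An MSO statement about the result translates effectively into one about the index structure, labelled by the $h$-theories of the summands for a suitable $h$ \cite{She}.
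\item[(T4)] The \emph{tree iteration} of a structure $F$ consists of the finite sequences over $F$, with the one-step extension relation, and with a copy of $F$ on the one-step extensions of each sequence. MSO sentences about it translate effectively, and uniformly in $F$, into MSO sentences about $F$ (Stupp; see \cite{Wal}).
\item[(T5)] Each FO formula is equivalent, for some computable $\rho$, to a Boolean combination of formulas about the $\rho$-neighbourhood of its free variables, and of sentences which assert that there are $l$ points, pairwise more than $2\rho'$ apart, whose $\rho'$-balls satisfy a given formula, where $\rho'\leq\rho$ \cite{Gai}.
\end{itemize}

\paragraph{Types and walks.}
Let $c$ be a partition of the behaviours into finitely many $\mu$-definable classes, called \emph{types}. The \emph{profile} of $w$ consists of its facts and, for each $A$, the set of types of its $A$-successors. We call $c$ a \emph{typing} if the profile of $w$ determines its type $c(w)$. In that case
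\begin{equation}\label{eq:twin}
c(w+A.X)=c(w)\quad\mbox{if each member of $X$ has the type of some $A$-successor of $w$.}
\end{equation}
Any finite set of $\mu$-formulas is decided by some typing. To see this, make the formulas guarded and classify behaviours by the members of the Fischer--Ladner closure which they satisfy. Each member unfolds to a Boolean combination of facts and of modalities applied to members. If the given formulas are modal, so are the types.

A \emph{direction} is either an agent $A$ (\emph{forward}) or a converse $\bar A$ (\emph{backward}), where $s\to_{\bar A}t$ means $t\to_A s$. A \emph{walk} is a sequence $w_0\to_{d_1}\cdots\to_{d_n}w_n$. Its \emph{trace} under a labelling $c$ is $c(w_0)\,d_1\,c(w_1)\cdots d_n\,c(w_n)$.

\begin{lemma}[Rerouting]\label{lem:reroute}
Let $c$ be a typing, and consider a walk of behaviours from $w_0$ to $w_n$ whose first step is backward and whose last step is forward. If $c(u)=c(w_0)$ and $c(v)=c(w_n)$, then there is a walk from $u$ to $v$ with the same trace.
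\end{lemma}
\begin{pf}
Orient the path $0,\ldots,n$ according to the arrows that the walk traverses. There is no directed cycle, and $0$ and $n$ are sinks. Put $w'_0=u$ and $w'_n=v$. For $0<i<n$, working up from the sinks, obtain $w'_i$ from $w_i$ by adding $w'_l$ as an $A$-successor for each arrow $i\to_A l$. By (\ref{eq:twin}) we have $c(w_i')=c(w_i)$.
\end{pf}

\section{Examples of definable actions}

\begin{itemize}
\item {\bf Announcements}, whether public, private or deceitful, are given by {\bf BMS} action models.
\item {\bf Deference.} Agent $B$ adopts the beliefs of $A$ if there is one event and the program for $B$ is $A$. She retreats to their common beliefs if it is $(A\cup B);(A\cup B)^*$.
\item {\bf Pooling.} Replacing $\to_B$ by ${\to_A}\cap{\to_B}$ is an FO update which does not preserve bisimulation.
\item {\bf Looking backwards.} Take events $0,1,2$, with $0$ designated. Let $(s,0)\to_A(t,1)$ iff $s\to_A t$, and $(t,1)\to_B(u,2)$ iff $u\to_A t$, with no other arrows. Events $0$ and $1$ keep the facts and event $2$ erases them. This update preserves bisimulation, although the behaviour of $(t,1)$ is not determined by that of $t$. Deleting the backward arrows would change the outcome.
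\end{itemize}

\paragraph{The scope of definability.}
If $S$ has $n$ states then $S\otimes P$ exhibits at most $n|E|$ behaviours. So Theorem~\ref{thm:complete} fails for the following two wider notions of definability. Let $S$ be an $A$-chain with $n$ states. First, suppose that new states may be \emph{pairs} of old ones. Let $A$ advance the first coordinate and $B$ the second, and take $(s,s)$ as the outcome at $s$. This preserves bisimulation and yields $n^2$ behaviours. Second, suppose that the formulas may \emph{name the actual state}, which the updates of \cite{BM,BMS} cannot do. Add a $B$-arrow from every state to the actual one. This preserves bisimulation, and the $n$ choices of actual state together yield $n(n+1)/2$ behaviours.

\paragraph{The shift.}
Take one agent and no facts. Let the single outcome of $q$ at $w$ have as successors the successors of the successors of $w$. This action is induced by a basic regular action model. Let $w\cdot r$ consist of this outcome, $w$ itself, and all behaviours reachable from $w$. Then $q\leq r$ and $f_A(m\cdot r)\subseteq f_A(m)\cdot r$. But $q$ is not induced by a {\bf BMS} action model: if $w$ has just one successor, then a {\bf BMS} outcome has at most $|E|$ successors, while the outcome of $q$ can have infinitely many. So image-finiteness is needed in Theorem~\ref{thm:repr}.

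\section{The completeness of product update}

\begin{proposition}[Soundness]\label{prop:sound}
A regular action model is an MSO update which preserves bisimulation. If it is basic then it is an FO update.
\end{proposition}
\begin{pf}
Definability follows by the standard translation. If $Z$ is a bisimulation between $S$ and $T$, then $Z$ preserves $\mu$-formulas, and by induction it has the back and forth properties for every program. So the pairs of states $((s,e),(t,e))$ with $sZt$ form a bisimulation between $S\otimes P$ and $T\otimes P$.
\end{pf}

\begin{theorem}[Completeness]\label{thm:complete}
From an MSO update $\tau$ which preserves bisimulation one can compute a regular action model $P$ such that $\tau[S,s]=P[S,s]$ for all $(S,s)$. If $\tau$ is an FO update then $P$ is basic.
\end{theorem}

The proof has four parts. We evaluate $\tau$ on a tree in which every node has every possible predecessor. On this tree the new arrows are described by automata (i), and properties of nodes depend definably on their behaviour (ii). Backward steps lead to only finitely many behaviours (iii), and these become additional events (iv).

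\paragraph{i.~Two-way expansions.}
Let $S^\pm$ be $S$ together with its converse relations. Take the $\omega$-expansion of $S^\pm$ at some state, and replace each $\bar A$-arrow by an $A$-arrow in the opposite direction. The result $\widehat S$ is a model whose underlying undirected graph is a tree. Its projection $\mathsf p:\widehat S\to S$ preserves facts and arrows, and
\begin{equation}\label{eq:star}
\mbox{if $\mathsf p(x)\to_d t$, then $x$ has exactly $\aleph_0$ neighbours in direction $d$ lying over $t$.}
\end{equation}
In particular $x$ is bisimilar to $\mathsf p(x)$, and every walk from $\mathsf p(x)$ lifts to a \emph{simple} path from $x$. Two trees over $S$ which satisfy (\ref{eq:star}), pointed over the same state, are isomorphic over $S$, as one sees level by level. Condition (\ref{eq:star}) survives the deletion of finitely many arrows.

Let $h$ bound the quantifier ranks in $\tau$. The \emph{colour} of $s\in S$ is the $h$-theory of $(\widehat S,x)$ for any $x$ over $s$. We use FO theories if $\tau$ is an FO update, and MSO theories otherwise.

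\begin{lemma}\label{lem:path}
One can compute finite automata $\mathfrak A_{A,e,f}$ such that, for every $S$, we have $\widehat S\models\theta_{A,e,f}(x,y)$ iff $\mathfrak A_{A,e,f}$ accepts the colour trace of the simple path from $x$ to $y$.
\end{lemma}
\begin{pf}
Delete the arrows of the path $x=x_0,\ldots,x_n=y$. The component $H_i$ of $x_i$ satisfies (\ref{eq:star}), so the $h$-theory of $(H_i,x_i)$ is the colour of $\mathsf p(x_i)$. Now put the arrows back one at a time. The automaton stores the $h$-theory of $H_0\cup\cdots\cup H_i$, with its connecting arrows and the points $x_0,x_i$. It updates this theory by (T3).
\end{pf}

Define a model $V(S)$ as follows. Its states are the $(s,e)$ such that $\delta_e$ belongs to the colour of $s$, and $p$ holds there iff $\nu_{e,p}$ does. Put $(s,e)\to_A(t,f)$ iff $\mathfrak A_{A,e,f}$ accepts the colour trace of some walk from $s$ to $t$. By Lemma~\ref{lem:path} and the lifting of walks,
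\begin{equation}\label{eq:quot}
(x,e)\mapsto(\mathsf p(x),e)\quad\mbox{is a bounded morphism from $\tau(\widehat S)$ to $V(S)$.}
\end{equation}

\paragraph{ii.~The universal tree.}
Fix an infinite cardinal $\kappa$, and let $U$ be the model formed by the behaviours of all models of size at most $\kappa$. It is closed under $w,u\mapsto w+A.u$, so Lemma~\ref{lem:reroute} applies inside $U$. Any two points have a common predecessor, so $G:=\widehat U$ projects onto $U$.

\begin{lemma}\label{lem:def}
From an MSO formula $\phi(x)$ one can compute, independently of $\kappa$, a $\mu$-formula $\phi^\circ$ such that $G\models\phi(x)$ iff $\mathsf p(x)\models\phi^\circ$. If $\phi$ is first-order then $\phi^\circ$ can be taken to be modal. In particular, the MSO theory of $G$ is decidable and independent of $\kappa$.
\end{lemma}
\begin{pf}
By (T1) there is a $\mu$-formula $\psi$, with modalities for all directions, such that $G\models\phi(x)$ iff $U^\pm,\mathsf p(x)\models\psi$. We have to remove the converses.

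For each $v\in U$ choose a pointed model of size at most $\kappa$ with behaviour $v$. Let the forest $F$ contain, for each $v$ and each $A$, countably infinitely many copies of the $\omega$-expansion of that model, with the root marked by $A$. Let $\Gamma$ be the following model on the finite sequences over $F$. For each sequence $\sigma$, the points $\sigma y$ with $y\in F$ carry a copy of $F$, and in addition $\sigma y\to_A\sigma$ if $y$ is a root marked by $A$. Given $S$ of size at most $\kappa$, form $S[\Gamma]$ by attaching a copy of $\Gamma$ to each $s\in S$, with $s$ in place of the empty sequence.

Each point of $S[\Gamma]$ reaches at most $\kappa$ points. So taking behaviours gives a bounded morphism $\eta:S[\Gamma]\to U$, and $\eta(s)=[S,s]$ for $s\in S$. It is a bounded morphism for the converse relations too. Indeed, suppose that $v\to_A\eta(\sigma)$, and let $y$ be a root for $v$ marked by $A$. Then $\sigma y\to_A\sigma$ and $\eta(\sigma y)=v+A.\eta(\sigma)=v$. Therefore
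\[
U^\pm,[S,s]\models\psi\quad\Longleftrightarrow\quad S[\Gamma]^\pm,s\models\psi\,.
\]
By (T3) the right-hand side is equivalent to $S\models\chi(s)$, for an MSO formula $\chi$ computable from $\psi$ and the theory of $\Gamma$. We apply this to $\omega$-expansions, which again have size at most $\kappa$, and find that $\phi^\circ:=\chi^\vee$ is as required.

By (T4) the theory of $\Gamma$ is computable from that of $F$. By (T3) the latter is computable once we know which bounded-rank theories $\vartheta$ occur among its trees, because each of them occurs infinitely often. By (T1) and (T2) these are the $\vartheta$ for which $\vartheta^\vee$ is satisfiable. This condition is decidable and does not involve $\kappa$.

Now let $\phi$ be first-order. Call a model, all of whose behaviours lie in $U$, \emph{$n$-rich} if the following holds: whenever $v\in U$ has an $A$-successor $\sim_n y$, the state $y$ has an $A$-predecessor $\sim_n v$. The model $U$ is $n$-rich, as witnessed by $v+A.y$. We claim that
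\begin{equation}\label{eq:rich}
\mbox{if $y,y'$ lie in $n$-rich models, $i\leq n$ and $y\sim_i y'$, then $y,y'$ are two-way $i$-bisimilar.}
\end{equation}
Use induction on $i$. Forward steps are matched by assumption. If $z\to_A y$, then $[z]+A.[y']\sim_i z$, so richness gives $z'\to_A y'$ with $z'\sim_i z$. This proves (\ref{eq:rich}).

In trees where every neighbour comes with at least $m$ copies, two-way $n$-bisimilar points have $n$-balls which agree up to quantifier rank $m$. This is the usual Ehrenfeucht--Fra\"{\i}ss\'e argument, by induction on $n$. By (T5), for large $n$ the truth of $\phi(x)$ in the fixed structure $G$ therefore depends only on the $\sim_n$-class of $\mathsf p(x)$. So $\chi^\vee$ agrees on $U$ with a modal formula. By (T2) the two are equivalent, and the modal formula can be found by search.
\end{pf}

\paragraph{iii.~Backward steps lead to finitely many behaviours.}
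Put $V:=V(U)$, and write $\beta(w,e)$ for the behaviour of a state $(w,e)$ of $V$. Call this state \emph{initial} if $e\in E_0$. Let $w=[S,s]\in U$ and let $x\in G$ lie over $w$. Since $\tau$ preserves bisimulation, (\ref{eq:quot}) gives
\begin{equation}\label{eq:out}
\tau[S,s]\ =\ \tau[G,x]\ =\ \{\beta(w,e)\mid(w,e)\mbox{ is initial}\}\,.
\end{equation}
If $S$ is finite then so is $\tau(S)$. Hence \emph{an initial state over a finite behaviour has a finite behaviour}.

We break the arrows of $V$ into single steps. A \emph{position} is either a state of $V$, or a pair $(w,j)$ with $w\in U$ and $j$ a control state of one of the automata, whose sets of control states we take to be disjoint. A \emph{run} is a sequence of steps of three kinds. At a state $(w,e)$ it may \emph{start} some $\mathfrak A_{A,e,f}$, which reads the colour of $w$. It may then \emph{move} along arrows of $U$, forward or backward, while the automaton reads directions and colours. At a point $v$ where the automaton accepts, it may \emph{exit} to $(v,f)$, if this is a state. A run can be copied along any walk with the same colour trace.

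A position is \emph{remote} if it ends a run which begins at an initial state and contains a backward move. It is \emph{loose} if it ends such a run whose last step is a forward move. The \emph{yield} of a position $(w,j)$ is the set of behaviours of the states reached from it by some moves followed by one exit.

\begin{lemma}\label{lem:loose}
There is a finite set $K_0$ of finite behaviours which includes the yield of every loose position.
\end{lemma}
\begin{pf}
By Lemma~\ref{lem:def} there is a typing $c$ which determines the colours on $U$. For each pair $(c(v),j)$ arising from a loose position $(v,j)$, fix one run which witnesses this. Before its first backward move, this run follows a directed path $w_0\to\cdots\to w_i$. The existence of a directed path with a given $c$-trace is expressed by a $\mu$-formula. So there is such a path $w'_0\to\cdots\to w'_i$ with $w'_0$ finite.

The rest of the walk begins backward and ends forward. By Lemma~\ref{lem:reroute} it can be rerouted from $w'_i$ to \emph{any} $v'\in U$ with $c(v')=c(v)$. Thus all loose positions are reached from finitely many initial states lying over finite behaviours. These initial states have finite behaviours, and we let $K_0$ consist of everything reachable from those.
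\end{pf}

\begin{lemma}\label{lem:remote}
The remote states have only finitely many behaviours, and all of these are finite.
\end{lemma}
\begin{pf}
For $k\in K_0$ and a control state $j$, consider the condition that $k$ is in the yield of $(\mathsf p(x),j)$. It is an MSO property of $x$ in $G$. Indeed, walks lift to $G$, reachability under the control of an automaton is MSO-definable, and by (\ref{eq:quot}) and (T2) so is the condition $\beta(\mathsf p(y),f)=k$. Hence by Lemma~\ref{lem:def} some typing $c'$ determines all these conditions as well as the colours. By Lemma~\ref{lem:loose}, loose positions with the same control state and the same $c'$-type have the same yield.

Call two remote positions \emph{matched} if their second components are equal and their first components have the same $c'$-profile. We show that matched states $\sigma,\sigma'$ are bisimilar. They have the same facts. So it suffices to find, for each arrow $\sigma\to_A\zeta$, an arrow $\sigma'\to_A\zeta'$ such that $\zeta,\zeta'$ are matched or bisimilar.

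We copy the steps which make up the given arrow. Starts and exits keep positions matched. Suppose that we have reached matched positions over $z$ and $z'$, and that the next step moves backward from $z$ to $y$, where $y\to_B z$. Then we move from $z'$ to $y+B.z'$. This has the same profile as $y$, since $c'(z')=c'(z)$, so the positions are matched again. If no forward move occurs, we end in matched states. Otherwise we answer the first forward move by a move to a successor of the same $c'$-type, which exists because the profiles agree. Both positions are now loose, so they have the same yield. The second run can therefore be completed to a state bisimilar to $\zeta$.

There are finitely many events and profiles, so the remote states have finitely many behaviours. Successors of remote states are remote, so each of these behaviours is finite.
\end{pf}

\paragraph{iv.~The action model.}
Let $K$ be a finite set of finite behaviours, closed under successors, which contains the behaviours of all remote states. For a given $K$ this requirement is an MSO sentence about $G$. So by Lemmas~\ref{lem:def} and~\ref{lem:remote} we can find $K$ by search, independently of $\kappa$. For each $k\in K$ choose a modal formula $\xi_k$ which is true at $k$ and false at the other members of $K$.

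Let $\fw(x,y)$ say that there is a directed path from $x$ to $y$. In the FO case we require its length to be at most $N=2\rho+1$, where $\rho$ is given by (T5) for all the formulas $\theta_{A,e,f}$. Let $\chi_{A,e,k}(x)$ say that
\begin{quote}
$(x,e)$ has an $A$-successor $(y,f)$ in $\tau(G)$ which satisfies $\xi_k$, and for which $\fw(x,y)$ fails.
\end{quote}
This is an MSO formula, and it is first-order in the FO case.

Suppose that $(\mathsf p(x),e)$ is reachable from an initial state, that $(x,e)\to_A(y,f)$, and that $\fw(x,y)$ fails. Then \emph{$(\mathsf p(y),f)$ is remote}. This is clear if the simple path from $x$ to $y$ has a backward step. Otherwise we are in the FO case and the path is directed and longer than $N$. Prefix its projection by a step back to a predecessor of $\mathsf p(x)$ and a step forward to $\mathsf p(x)$ again. Lift this walk to a simple path from $x$ to some $y'$, so that $\mathsf p(y')=\mathsf p(y)$. The $\rho$-neighbourhoods of $(x,y)$ and $(x,y')$ are isomorphic, so $\theta_{A,e,f}(x,y')$ holds by (T5). The new path has a backward step, as required.

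The events of $P$ are the members of $E$ and of $K$, and $E_0$ is designated. For $e,f\in E$ and $k,k'\in K$ we make the following choices.
\begin{itemize}
\item $\pre(e)=\delta_e^\circ$ and $\post(e,p)=\nu_{e,p}^\circ$.
\item $\pi_{A,e,f}$ describes the directed paths accepted by $\mathfrak A_{A,e,f}$. It is obtained from Kleene's theorem, with each colour replaced by a test given by Lemma~\ref{lem:def}. In the FO case we take only the paths of length at most $N$, so no ${}^*$ is needed.
\item $\pi_{A,e,k}=\ ?\chi_{A,e,k}^\circ$ and $\pi_{A,k,e}=\ ?\bot$.
\item $\pre(k)=\top$, and $\post(k,p)$ is the truth value of $p$ at $k$. The program $\pi_{A,k,k'}$ is $?\top$ if $k\to_A k'$, and $?\bot$ otherwise.
\end{itemize}
In $U\otimes P$ each state $(w,k)$ has behaviour $k$. Let $(w,e)$ be reachable in $V$ from an initial state, and let $x$ lie over $w$. The arrows from $(x,e)$ for which $\fw$ holds project exactly onto the arrows given by the programs $\pi_{A,e,f}$. The other arrows project to arrows into remote states. The behaviours of their targets are thus exactly the $k\in K$ for which $\chi_{A,e,k}(x)$ holds. Hence the identity on the reachable states, together with bisimilarity, is a bisimulation between $V$ and $U\otimes P$.

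By (\ref{eq:out}) and Proposition~\ref{prop:sound} we obtain $\tau[S,s]=P[S,s]$ for all $S$ of size at most $\kappa$. Since $P$ does not depend on $\kappa$, this proves Theorem~\ref{thm:complete}.\hfill$\Box$

\paragraph{Note on reduction axioms.}
Write $\langle\tau\rangle\phi$ for `some outcome of $\tau$ satisfies $\phi$', and $\langle e\rangle$ for the corresponding modality of an event of $P$. Then $\langle\tau\rangle\phi\leftrightarrow\bigvee_{e\in E_0}\langle e\rangle\phi$, each $\langle e\rangle$ distributes over disjunction, and
\begin{gather*}
\langle e\rangle p\leftrightarrow\pre(e)\wedge\post(e,p)\,,\qquad\quad
\langle e\rangle\neg\phi\leftrightarrow\pre(e)\wedge\neg\langle e\rangle\phi\,,\\
\langle e\rangle\Diamond_A\phi\leftrightarrow\pre(e)\wedge\bigvee\nolimits_f\langle\pi_{A,e,f}\rangle\langle f\rangle\phi\,.
\end{gather*}
So the method of reduction axioms applies to every definable update which preserves bisimulation, after adding finitely many auxiliary modalities.

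\begin{theorem}[Finite models]\label{thm:finite}
If an FO update preserves bisimulation between finite models, then it has the same outcomes on finite models as some basic regular action model, which can be computed.
\end{theorem}
\begin{pf}
Preservation of bisimulation was used only for the first equality in (\ref{eq:out}). Lemmas~\ref{lem:loose} and~\ref{lem:remote} need this equality only for finite $S$. So it suffices to prove $\tau[S,s]=\tau[G,x]$ for finite $S$ and $x$ over $[S,s]$.

Fix $n$ and $m$. Add to $S$ one new state for each $\sim_n$-class $a$, with the facts of $a$, and regard $a$ as the class of this state. Draw an $A$-arrow from $a$ to an old or new state $y$ whenever some member of $a$ has an $A$-successor in the class of $y$. By induction on $i\leq n$, each state is $i$-bisimilar to the members of its class. So the new model is $n$-rich and realizes every $\sim_n$-class, and $s$ keeps its behaviour.

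Next replace each state by $m+1$ copies and each arrow by all arrows between the copies. Pass to a finite covering, bijective on the incoming and on the outgoing arrows at each point, which has no undirected cycles of length at most $2n+1$ (counting loops and parallel arrows); such coverings exist by \cite{Otto}. Finally take $m$ disjoint copies. We obtain a finite pointed model $(T,t)$ bisimilar to $(S,s)$. By (\ref{eq:rich}) and the remark following it, $n$-bisimilar points of $T$ and $G$ have $n$-balls which agree up to quantifier rank $m$. In both models each $\sim_n$-class has $m$ members which are pairwise more than $2n$ apart. By (T5), any given FO formula has the same truth value at $(T,t)$ and $(G,x)$ once $n$ and $m$ are large.

For a modal formula $\phi$, apply this to the FO formula expressing $\langle\tau\rangle\phi$. Since $\tau[T,t]=\tau[S,s]$, the finite sets $\tau[S,s]$ and $\tau[G,x]$ realize the same modal formulas. So each member of one is modally equivalent to a member of the other. The members of $\tau[S,s]$ are finite, and a behaviour which is modally equivalent to a finite one is equal to it.
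\end{pf}

\begin{proposition}
If an MSO update $\tau$ preserves bisimulation between {\bf S5} models, then it has the same outcomes on {\bf S5} models as some regular action model.
\end{proposition}
\begin{pf}
Let $\tau'$ first replace each relation by the equivalence relation it generates, and then apply $\tau$. This is an MSO update. If $S$ is an {\bf S5} model, then $\mathsf p:\widehat S\to S$ is still a bounded morphism after this replacement, so $\tau[S,\mathsf p(x)]=\tau'[\widehat S,x]$. Apply part~i to $\tau'$, which needs no preservation hypothesis. By (T1) and Kleene's theorem, $V(S)$ is the product of $S$ with a fixed regular action model in which converses may occur. The relations of $S$ are symmetric, so we may replace each $\bar A$ by $A$.
\end{pf}

\section{The representation of epistemic actions}

We now return to the axioms of \cite{BCS}. Call an action $r$ \emph{epistemic} if each outcome of $r$ at $w$ has the same facts as $w$, and for all $m$ and $A$
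\begin{equation}\label{eq:upd}
f_A(m\cdot r)\ \subseteq\ f_A(m)\cdot r\,.
\end{equation}
This is the update inequality with $f_A(r)=r$. For example, let $q_1,\ldots,q_n$ be deterministic actions which preserve the facts and their negations. Suppose that they satisfy the update inequality with appearances $f_A(q_i)\leq q_1\vee\cdots\vee q_n$. Then $q_1\vee\cdots\vee q_n$ is epistemic and image-finite.

\begin{theorem}[Representation]\label{thm:repr}
For an action $q$ the following are equivalent.
\begin{enumerate}
\item $q$ is induced by a finite {\bf BMS} action model with $\mu$-calculus preconditions.
\item $q$ is induced by an MSO update, and $q\leq r$ for some image-finite epistemic action $r$.
\end{enumerate}
The same holds with modal preconditions in 1 and an FO update in 2.
\end{theorem}

Note that $r$ need not be definable. Nor need the formulas defining $q$ bear any relation to the old arrows, since the hypothesis concerns only behaviours.

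\medskip
\begin{pf}
If 1 holds, obtain $r$ by designating all events. Now assume 2. Call a behaviour \emph{small} if it is finite and, in the FO case, also well-founded. `Definable' will mean $\mu$-definable, or modally definable in the FO case. By (T2), every non-empty definable class has a small member.

By (\ref{eq:upd}) and induction, if $k'$ is reachable from a member of $w\cdot r$ along a word $\alpha\in\Ag^*$, then $k'\in z\cdot r$ for some $z$ reachable from $w$ along $\alpha$. As $r$ is image-finite, its outcomes at small behaviours are therefore small. Also $k\in w\cdot r$ implies $k\preceq w$.

By Theorem~\ref{thm:complete}, $q$ is induced by a regular action model $P$, which is basic in the FO case. We work in the product of $P$ with the model of all behaviours, and now write $\beta(w,e)$ for the behaviour of its state $(w,e)$. For small $k$, the conditions $\beta(w,e)=k$ and $\beta(w,e)\to_A k$ on $w$ are definable, by (T1), (T2) and Proposition~\ref{prop:sound}. Let $c$ be a definable typing which decides all formulas of $P$.

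A \emph{route} is a path in the product from a state $(w_0,e_0)$ with $e_0\in E_0$, together with, for each of its arrows, a directed path of behaviours witnessing the program. An $A$-arrow of the route is \emph{synchronous} if its witness is a single $A$-arrow. We shall find a finite set $K$ of small behaviours, closed under successors, such that the endpoint $(v,f)$ of any route satisfies:
\begin{itemize}
\item[(a)] if all arrows are synchronous, then $\beta(v,f)\in v\cdot r$ or $\beta(v,f)\in K$;
\item[(b)] if the last arrow is the only one which is not synchronous, then $\beta(v,f)\in K$.
\end{itemize}

\smallskip\noindent{\bf i.~Changing the end of a route.}
Consider a route ending at $(w_n,f)$, whose witnesses concatenate to $w_0\to_{A_1}\cdots\to_{A_n}w_n$. Put $t=c(w_n)$ and $\gamma=A_1\cdots A_n$, and let $\alpha$ be the word labelling the route in the product. A route can be copied along any path with the same trace, so we may assume that $w_0$ is small. Call the behaviours reachable from $w_0$ \emph{old}. They are small, and there are finitely many of them.

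Let $X$ be a non-empty set of behaviours of type $t$. Put
\[
w^X_{n-1}=w_{n-1}+A_n.X\,,\qquad\qquad w^X_{i-1}=w_{i-1}+A_i.w^X_i\quad(0<i<n)\,.
\]
If $n=0$ we use only singletons $X=\{v\}$, and put $w_0^X=v$. By (\ref{eq:twin}), for each $v\in X$ the route can be copied so as to lead from $(w_0^X,e_0)$ to $(v,f)$. Since $q\leq r$,
\begin{equation}\label{eq:z}
\beta(v,f)\in z\cdot r\quad\mbox{for some $z$ reachable from $w_0^X$ along $\alpha$.}
\end{equation}
There are three possibilities for $z$. It is old; or $|\alpha|<n$ and $z=w^X_{|\alpha|}$; or $\alpha=\gamma\alpha'$ and $z$ is reachable along $\alpha'$ from a member of $X$. If $v$ is small then so is $w_0^{\{v\}}$, and hence so is $\beta(v,f)$.

\smallskip\noindent{\bf ii.~The exceptional behaviours.}
The routes in (a) and (b) fall into three cases. For each case, and each of the finitely many pairs $(t,f)$ occurring in it, fix one route as in part~i.

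\emph{All arrows are synchronous.} Then $\alpha=\gamma$. For any $v$ of type $t$ take $X=\{v\}$. In (\ref{eq:z}) either $z=v$ or $z$ is old. We put into $K$ the members of $z\cdot r$ for all old $z$. This secures (a).

\emph{Only the last arrow is not synchronous, and its witness is non-empty.} Then $|\gamma|\geq|\alpha|$ and $\gamma\neq\alpha$, so the third possibility for $z$ does not arise. Let $X$ consist of all small behaviours of type $t$. There are finitely many candidates for $z$, and $r$ is image-finite. So $\beta(v,f)$ takes finitely many values on the small $v$ of type $t$.

\emph{Only the last arrow is not synchronous, and its witness is empty.} Then $\alpha=\gamma A$ for some $A$. Fix the profile of some small behaviour of type $t$. Let $v^*$ have the facts of this profile and, for each agent, all successors of all small behaviours with this profile. Then $v^*$ has the same profile. Take $X=\{v^*\}$. In (\ref{eq:z}) the point $z$ is old or is a successor of $v^*$, so it is small. Hence $\beta(v^*,f)$ is small. Let $L$ be the finite set of behaviours reachable from it.

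Now let $v$ be small with this profile. Consider the states $(v,g)$ reachable from $(v,f)$ by arrows with empty witnesses. The set of these events $g$, the facts of these states and the arrows of this kind between them depend only on $t$. Any other arrow from such a state $(v,g)$ is also an arrow from $(v^*,g)$ to the same target, because each successor of $v$ is one of $v^*$. So the behaviour of its target lies in $L$. Thus $\beta(v,f)$ is determined by one subset of $L$ for each $g$ and each agent. There are finitely many profiles, so again $\beta(v,f)$ takes finitely many values on the small $v$ of type $t$.

In the last two cases we put these finitely many small values into $K$. Finally we close $K$ under successors. In these two cases the class of all $v$ of type $t$ with $\beta(v,f)\notin K$ is definable and has no small member. So it is empty, which proves (b).

\smallskip\noindent{\bf iii.~The BMS action model.}
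Let $c'$ be a definable typing which refines $c$ and decides the conditions $\beta(w,e)=k$ and $\beta(w,e)\to_A k$, for all $e$, $A$ and $k\in K$. Our action model $\Sigma$ has two kinds of events. There are the pairs $(e,t)$, where $t$ is a $c'$-type implying $\pre(e)$. These have precondition $t$, and are designated when $e\in E_0$. There are also the members $k$ of $K$, with the precondition $k\preceq w$. The arrows are:
\begin{itemize}
\item $(e,t)\to_A(f,t')$ if a single $A$-arrow from type $t$ to type $t'$ witnesses $\pi_{A,e,f}$, and $t'$ implies $\beta(w,f)\notin K$;
\item $(e,t)\to_A k$ if $t$ implies $\beta(w,e)\to_A k$;
\item $k\to_A k'$ if this holds between the behaviours $k$ and $k'$.
\end{itemize}
In the product with $\Sigma$ each state $(w,k)$ has behaviour $k$. Indeed, $k\preceq w$ ensures that the facts agree, and that for each arrow $k\to_A k'$ there is an arrow $w\to_A v$ with $k'\preceq v$.

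Call $(w,e)$ \emph{good} if it ends a route all of whose arrows are synchronous, and $\beta(w,e)\in w\cdot r$. We claim that each good $(w,e)$ is bisimilar to the state $(w,(e,c'(w)))$ of the product with $\Sigma$. Both have the facts of $w$. Consider an arrow $(w,e)\to_A(v,f)$. Suppose first that $k=\beta(v,f)$ lies in $K$. Since $\beta(w,e)\preceq w$, there is an arrow $w\to_A u$ with $k\preceq u$, and $(u,k)$ is a matching successor. Suppose next that $\beta(v,f)\notin K$. Then the arrow is synchronous by (b), and $(v,f)$ is good by (a), so $(v,(f,c'(v)))$ is a matching successor. Conversely, by the definition of $\Sigma$ and by (a), each $A$-successor of $(w,(e,c'(w)))$ matches an $A$-successor of $(w,e)$ in one of these two ways. This proves the claim.

Since $q\leq r$, every state $(w,e)$ with $e\in E_0$ is good. Hence $\Sigma$ induces $q$.
\end{pf}

\section{Conclusion and further questions}

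Regular action models form an effective syntax for all definable updates which preserve bisimulation. Among these, the {\bf BMS} action models are singled out by the laws of epistemic systems together with image-finiteness. The update inequality only says that an agent's new alternatives come from her old ones. That she combines her uncertainty about the state with an independent uncertainty about the action turns out to be a consequence, for a suitable finite set of events. We leave the following questions open.
\begin{itemize}
\item The Janin--Walukiewicz theorem holds over finite models \cite{CDK}. Does Theorem~\ref{thm:finite} extend to MSO updates? Our approximation of the universal tree by finite models is only first-order.
\item Does Theorem~\ref{thm:complete} extend to definitions with set parameters, when the outcomes do not depend on the choice of parameters? A choice of parameters destroys the symmetry used in Lemma~\ref{lem:path}.
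\item Theorem~\ref{thm:repr} concerns the module of all behaviours. It would be useful to have counterparts over {\bf S5} and {\bf KD45}, and for abstract epistemic systems, including non-Boolean ones.
\end{itemize}

\begin{thebibliography}{99}\small
\bibitem{BCS} A.~Baltag, B.~Coecke and M.~Sadrzadeh. Epistemic actions as resources. \emph{J.~Logic Comput.} 17, 2007.
\bibitem{BM} A.~Baltag and L.~S.~Moss. Logics for epistemic programs. \emph{Synthese} 139, 2004.
\bibitem{BMS} A.~Baltag, L.~S.~Moss and S.~Solecki. The logic of public announcements, common knowledge, and private suspicions. \emph{TARK}, 1998. Extended version: arXiv:2203.06744.
\bibitem{vB} J.~van Benthem. \emph{Modal Logic and Classical Logic}. Bibliopolis, 1983.
\bibitem{vBsafe} J.~van Benthem. Program constructions that are safe for bisimulation. \emph{Studia Logica} 60, 1998.
\bibitem{BEK} J.~van Benthem, J.~van Eijck and B.~Kooi. Logics of communication and change. \emph{Inform.~Comput.} 204, 2006.
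\bibitem{BGHP} J.~van Benthem, J.~Gerbrandy, T.~Hoshi and E.~Pacuit. Merging frameworks for interaction. \emph{J.~Philos.~Logic} 38, 2009.
\bibitem{BL} J.~van Benthem and F.~Liu. Dynamic logic of preference upgrade. \emph{J.~Appl.~Non-Classical Logics} 17, 2007.
\bibitem{RML} L.~Bozzelli, H.~van Ditmarsch, T.~French, J.~Hales and S.~Pinchinat. Refinement modal logic. \emph{Inform.~Comput.} 239, 2014.
\bibitem{BS} J.~Bradfield and C.~Stirling. Modal mu-calculi. In \emph{Handbook of Modal Logic}, Elsevier, 2007.
\bibitem{CDK} T.~Colcombet, A.~Doumane and D.~Kuperberg. Tree algebras and bisimulation-invariant MSO on finite graphs. \emph{ICALP}, 2025. arXiv:2407.12677.
\bibitem{CL} T.~Colcombet and C.~L\"oding. On the expressiveness of deterministic transducers over infinite trees. \emph{STACS}, 2004.
\bibitem{CE} B.~Courcelle and J.~Engelfriet. \emph{Graph Structure and Monadic Second-Order Logic}. Cambridge University Press, 2012.
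\bibitem{DHKK} H.~van Ditmarsch, W.~van der Hoek, B.~Kooi and L.~B.~Kuijer. Arrow update synthesis. \emph{Inform.~Comput.} 275, 2020.
\bibitem{FV} G.~Fontaine and Y.~Venema. Some model theory for the modal $\mu$-calculus: syntactic characterisations of semantic properties. \emph{Log.~Methods Comput.~Sci.} 14(1), 2018.
\bibitem{Gai} H.~Gaifman. On local and non-local properties. In \emph{Logic Colloquium '81}, North-Holland, 1982.
\bibitem{GSL} P.~Girard, J.~Seligman and F.~Liu. General dynamic dynamic logic. \emph{Advances in Modal Logic} 9, 2012.
\bibitem{Hol} M.~Hollenberg. \emph{Logic and Bisimulation}. PhD thesis, Utrecht University, 1998.
\bibitem{JW} D.~Janin and I.~Walukiewicz. On the expressive completeness of the propositional mu-calculus with respect to monadic second order logic. \emph{CONCUR}, 1996.
\bibitem{KR} B.~Kooi and B.~Renne. Generalized arrow update logic. \emph{TARK}, 2011.
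\bibitem{Otto} M.~Otto. Modal and guarded characterisation theorems over finite transition systems. \emph{Ann.~Pure Appl.~Logic} 130, 2004.
\bibitem{Rosen} E.~Rosen. Modal logic over finite structures. \emph{J.~Logic Lang.~Inform.} 6, 1997.
\bibitem{She} S.~Shelah. The monadic theory of order. \emph{Ann.~of Math.} 102, 1975.
\bibitem{Wal} I.~Walukiewicz. Monadic second-order logic on tree-like structures. \emph{Theoret.~Comput.~Sci.} 275, 2002.
\end{thebibliography}

\end{document}
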